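# Failure of flatness over Hopf subalgebras in residually finite dimensional Ore domains

Claude

*Autonomous unpublished manuscript*

## Introduction

Consider a Hopf algebra $H$ over a field $k$ together with a Hopf subalgebra $A$. Takeuchi [21] proved that $H$ is faithfully flat over $A$ when $H$ is commutative or cocommutative, and asked whether this restriction is needed (see also [10, Question 3.5.4]). The same conclusion holds when $H$ is pointed [12], finite dimensional [11] or cosemisimple [4]. Schauenburg [14] found counterexamples which rely on non-bijective antipodes. Skryabin [19] recently gave counterexamples with bijective antipodes and $\dim A<\infty$. By [15] the ambient algebra in these is not even weakly finite: it has square matrices which are invertible on one side only.

The positive theory developed from [16] assumes that $H$ is *residually finite dimensional*, i.e., that its finite dimensional representations separate its elements. Such an $H$ is a projective generator over each Hopf subalgebra with semilocal central localizations [16, Th. 0.1]. If $H$ is also noetherian, it is faithfully flat over noetherian Hopf subalgebras [17] and over PI Hopf subalgebras [18]. Each of these theorems has a hypothesis on $A$, and the question has been whether finiteness conditions on $H$ alone suffice.

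In [20] Skryabin asks about flatness when $H$ is residually finite dimensional and has an artinian classical quotient ring. He proves it when the inclusion $A\to H$ has an $A$-linear retraction. We show that flatness over Hopf subalgebras fails in this class.

**Theorem 0.1.** *Over every field of characteristic $\ne2$ there is a Hopf algebra $H$ with a Hopf subalgebra $A\ne H$ such that:*

(i) *$A$ and $H$ are finitely generated algebras, and the antipode satisfies $S^4=\mathrm{id}$;*

(ii) *$H$ is residually finite dimensional and is a left and right Ore domain;*

(iii) *$H$ is neither left nor right flat over $A$;*

(iv) *the inclusion $A\to H$ is an epimorphism of rings, and $HA^+=A^+H=H^+$.*

Here $A^+$ and $H^+$ are the augmentation ideals. By (iv), an epimorphism between Hopf algebras with bijective antipodes need not be surjective, and $A$ cannot be recovered from the coalgebra $H/HA^+$. In Chirvasitu's non-surjective epimorphisms [3] the antipode of the source is not bijective, while the subalgebras in [19] are direct summands of $H$.

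The theorem also limits the possible answers to Problems 1 and 2 of [16]. The algebra $A$ is an $H$-simple comodule algebra with factor ring $k$. Yet the relative Hopf modules $H$ and $H/A$ are not flat, and $(H/A)\otimes_AH=0$.

The question in [20] is phrased for right coideal subalgebras. In that generality one can use a free submonoid of a polycyclic group, such as the one in [6, Example 4.1]. No example of that kind is stable under the antipode, since group algebras are free over subgroup algebras.

The Ore condition will be derived from a stronger property. Call an algebra *amenable* if for each finite dimensional subspace $C$ and each $\eta>0$ it has a finite dimensional subspace $\Phi\ne0$ with $\dim C\Phi\le(1+\eta)\dim\Phi$. Amenability passes to Hopf subalgebras of cocommutative Hopf algebras [1, Th. 2.2], just as it passes to subgroups. In general it does not.

**Theorem 0.2.** *The Hopf algebra $H$ in Theorem 0.1 can be taken to be amenable. Its Hopf subalgebra $A$ satisfies neither Ore condition and is not amenable.*

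Our $H$ is not noetherian. Whether a noetherian Hopf algebra is flat over all its Hopf subalgebras is not decided here.

The example comes from a $4\times4$ matrix $T(z)$ satisfying the RTT relation of quantum affine $\mathfrak{gl}_4$ at $q^2=-1$, twisted by signs. The algebra $A$ is generated by the $2\times2$ quantum minors at $z=1$ and the inverse of the quantum determinant $D(1)$. Inverting one $4\times4$ matrix over $A$ produces a second grouplike element $D(-1)$, which does not lie in $A$. This is done in sections 1 and 2.

Most of the work concerns amenability. In sections 3 and 4 we prove it for the larger algebra generated by all Taylor coefficients of $T(z)$ at $z=\pm1$. Moving one generator through a long product creates many poles. When the two points $\pm1$ occur about equally often, almost all these poles are cancelled by zeros. Section 5 descends from the larger algebra to $H$.

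Several tools are classical. The RTT relation and quantum minors are treated in [13], [9]. Cyclic bidiagonal solutions appear in [2], and the entries of their products are quantum versions [7] of the loop elementary symmetric functions of [8]. The symmetry argument in Lemma 3.2 is that of the algebraic Bethe ansatz [5]. The facts we need about these objects are proved below.

Throughout, $\operatorname{char}k\ne2$. The transpose of a matrix $g$ is $g^t$. A square matrix over a bialgebra is *multiplicative* if $\Delta(g_{ij})=\sum_p g_{ip}\otimes g_{pj}$ and $\varepsilon(g_{ij})=\delta_{ij}$. The letter $a$ always denotes one of the numbers $\pm1$.

## 1. The RTT relation

Let $V=k^4$ with basis $e_1,\dots,e_4$, and let $\Lambda^m\subset V^{\otimes m}$ be the space of skew-symmetric tensors. Let $s_{ij}\in\{0,\pm1\}$ be the sign of $j-i$. Define an operator $U$ on $V\otimes V$ by
$$U(e_i\otimes e_j)=s_{ij}(e_i\otimes e_j-e_j\otimes e_i).$$
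Its image is $\Lambda^2$, and $U^2=0$. Put
$$R(u,v)=(u+v)+(u-v)U,\qquad\text{so that}\qquad R(u,v)^{-1}=\frac{(u+v)-(u-v)U}{(u+v)^2}.$$

For a $4\times4$ matrix $T$ over an algebra, $T_n$ denotes $T$ acting in the $n$th factor of $V^{\otimes m}$. Double subscripts are used similarly. A matrix $T(z)=(t_{ij}(z))$, polynomial in a central variable $z$, satisfies the *RTT relation* if
$$R(u,v)\,T_1(u)T_2(v)=T_1(v)T_2(u)\,R(u,v).\tag{1.1}$$
The entry of (1.1) in row $(i,p)$ and column $(j,q)$ reads
$$\begin{aligned}&(u+v)t_{ij}(u)t_{pq}(v)+(u-v)s_{ip}\bigl(t_{ij}(u)t_{pq}(v)+t_{pj}(u)t_{iq}(v)\bigr)\\ ={}&(u+v)t_{ij}(v)t_{pq}(u)+(u-v)s_{jq}\bigl(t_{ij}(v)t_{pq}(u)-t_{iq}(v)t_{pj}(u)\bigr).\end{aligned}\tag{1.2}$$
If two solutions have mutually commuting entries, then their product is a solution.

**Lemma 1.1.** *Let $T(z)$ satisfy (1.1), and put $W(z)=T_1(z)T_2(-z)$. Then*
$$UW(z)=W(-z)U.\tag{1.3}$$
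*The product $T_1(z)T_2(-z)T_3(z)\cdots$ of $m$ factors with alternating arguments preserves $\Lambda^m$.*

*Proof.* Since $R(z,-z)=2zU$, equality (1.3) is a special case of (1.1). It shows that $W(\pm z)$ preserve the image $\Lambda^2$ of $U$. So the product of $m$ factors preserves skew-symmetry in each pair of adjacent positions. $\square$

Let $\omega=\sum_\pi\operatorname{sgn}(\pi)\,e_{\pi1}\otimes\cdots\otimes e_{\pi4}$. There is a basis $\omega_1,\dots,\omega_4$ of $\Lambda^3$ such that
$$\omega=\sum e_i\otimes\omega_i=-\sum\omega_i\otimes e_i.$$
In $\Lambda^2$ take the basis $e_i\otimes e_p-e_p\otimes e_i$, $i<p$. As an element of $\Lambda^2\otimes\Lambda^2$, the tensor $\omega$ has an invertible $6\times6$ coefficient matrix $\Omega$.

Denote by $g(z)$, $M(z)$, $D(z)$ the matrices of the products in Lemma 1.1 on $\Lambda^2$, $\Lambda^3$, $\Lambda^4$. The entries of $g(z)$ are the minors
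$$t_{ij}(z)t_{pq}(-z)-t_{iq}(z)t_{pj}(-z),\qquad i<p,\ j<q,$$
and
$$D(z)=\sum_\pi\operatorname{sgn}(\pi)\,t_{1,\pi1}(z)\,t_{2,\pi2}(-z)\,t_{3,\pi3}(z)\,t_{4,\pi4}(-z).$$
Applying the product of four factors to the three expressions for $\omega$ gives
$$T(z)M(-z)^t=D(z)1,\qquad M(z)T(-z)^t=D(z)1,\qquad g(z)\,\Omega\,g(z)^t=D(z)\Omega.\tag{1.4}$$

Let $P_0$ be the skew polynomial algebra in $x_1,\dots,x_4,y_1,\dots,y_4$ with the following relations:

- $y_i$ anticommutes with $x_{i+1}$ for $i=1,2,3$;
- $y_4$ anticommutes with $x_2,x_3,x_4,y_1,y_2,y_3$;
- all other pairs of generators commute.

Put $X=x_1x_2x_3x_4$, $Y=y_1y_2y_3y_4$, and
$$L(z)=\begin{pmatrix}x_1&y_1&0&0\\0&x_2&y_2&0\\0&0&x_3&y_3\\zy_4&0&0&x_4\end{pmatrix}.$$

**Lemma 1.2.** *The matrix $L(z)$ satisfies (1.1), and its quantum determinant is $d(z)=X+zY$. Both $X$ and $Y$ commute with all $x_i$ and anticommute with all $y_i$.*

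*Proof.* We check (1.2). The case $i=p$, $j=q$ is clear.

Let $i=p$ and $j\ne q$. For two constant entries, (1.2) says that they commute. For the two nonzero entries of row 4 it reduces to $x_4y_4=-y_4x_4$.

Let $i\ne p$ and $j=q$. For two constant entries, (1.2) says that they anticommute. For the two nonzero entries of column 1 it reduces to $x_1y_4=y_4x_1$.

Let $i\ne p$ and $j\ne q$. At most one of the products $t_{ij}t_{pq}$, $t_{iq}t_{pj}$ is nonzero. If it is the first, then (1.2) becomes
$$\bigl(u+v+(u-v)s_{ip}\bigr)t_{ij}(u)t_{pq}(v)=\bigl(u+v+(u-v)s_{jq}\bigr)t_{ij}(v)t_{pq}(u).$$
When both entries are constant we have $s_{ip}=s_{jq}$. When one of them is $zy_4$, both sides have the scalar factor $2uv$. So the equality holds. If the second product is nonzero, then (1.2) becomes
$$s_{ip}\,t_{pj}(u)t_{iq}(v)=s_{qj}\,t_{iq}(v)t_{pj}(u).$$
This says that two constant entries commute, and that $y_4$ anticommutes with the other entry. All these relations hold in $P_0$.

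Only the identity and one 4-cycle contribute to the determinant, and they give $X$ and $zY$. The last assertion follows by counting signs. $\square$

## 2. Construction of the Hopf algebras

By Lemma 1.2, $X$ and $Y$ commute, and $X^2$, $XY$, $Y^2$ are central. Let $P$ be obtained from $P_0$ by inverting the central element $d(1)d(-1)=X^2-Y^2$. There is a homomorphism $\varepsilon:P\to k$ with $\varepsilon(x_i)=1$ and $\varepsilon(y_i)=0$. Form the inverse limit
$$\mathcal P=\varprojlim P^{\otimes s}$$
with respect to the maps which apply $\varepsilon$ to the last factor. Let $\pi_s:\mathcal P\to P^{\otimes s}$ be the projections. Their kernels form a descending chain with zero intersection.

Each $P^{\otimes s}$ is a central localization of a skew polynomial algebra, hence a domain. The squares of the generators and the inverted central elements generate a commutative domain over which $P^{\otimes s}$ is free of finite rank. By the Nullstellensatz, $P^{\otimes s}$ is residually finite dimensional. It follows that *every subalgebra of $\mathcal P$ is a residually finite dimensional domain*. In particular, every subalgebra is weakly finite.

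Let $L^{[n]}(z)$ be the copy of $L(z)$ with entries in the $n$th factor of $P^{\otimes s}$. The matrices
$$T(z)=L^{[1]}(z)\cdots L^{[s]}(z)$$
satisfy (1.1) and are compatible for different $s$. From now on $t_{ij}$, $W$, $g$, $M$, $D$ refer to this family. In the limit we obtain matrices $T(a)$ over $\mathcal P$, and power series
$$T(a+\xi)=\sum_{r\ge0}T^{a,r}\xi^r,\qquad T^{a,r}=(t_{ij}^{a,r})\in\operatorname{Mat}_4(\mathcal P).$$

At level $s$ we have $D(z)=d(z)^{\otimes s}$. Hence $D(a)$ is invertible in $\mathcal P$, all products $D(u)D(v)$ are central, and
$$D(u)\,t_{ij}(v)=(-1)^{i+j}\,t_{ij}(v)\,D(u).\tag{2.1}$$
By (1.4) and weak finiteness, for $u=a$ or $u=a+\xi$ we have
$$T(u)^{-1}=M(-u)^tD(u)^{-1},\qquad \bigl(T(-u)^t\bigr)^{-1}=D(u)^{-1}M(u).\tag{2.2}$$
Write $T(u)^{-1}=(\bar t_{ij}(u))$.

Define subalgebras $A\subset H\subset E$ of $\mathcal P$ as follows:

- $A$ is generated by $D(1)^{-1}$ and the entries of $g(1)$;
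- $H$ is generated by $D(1)^{-1}$, $D(-1)^{-1}$ and the entries of $W(1)$ and $W(-1)$, that is, all products $t_{ij}(a)t_{pq}(-a)$;
- $E$ is generated by $D(1)^{-1}$, $D(-1)^{-1}$ and the entries of $T(1)$ and $T(-1)$.

An entry of $M(a)$ times an entry of $M(-a)$ lies in $H$, since it is a combination of products of six factors with alternating arguments. Together with (2.1) and (2.2) this gives
$$\bar t_{ij}(-a)\,\bar t_{pq}(a)\in H.\tag{2.3}$$

**Lemma 2.1.** *Let $B$ be a weakly finite bialgebra generated as an algebra by the entries of multiplicative matrices which are invertible over $B$. Then $B$ is a Hopf algebra.*

*Proof.* Direct sums and Kronecker products of invertible multiplicative matrices are again such. So $B$ is a directed union of subcoalgebras $C$, each spanned by the entries of an invertible multiplicative matrix $g\in\operatorname{Mat}_n(B)$.

The map $\varphi\mapsto(\varphi(g_{ij}))$ identifies the convolution algebra $\operatorname{Hom}(C,B)$ with a subalgebra $C^*\otimes B$ of $\operatorname{Mat}_n(k)\otimes B$. It takes the inclusion $C\to B$ to $g$. Left multiplication by $g$ induces a surjective endomorphism of the free right $B$-module $(\operatorname{Mat}_n(k)/C^*)\otimes B$. By weak finiteness this endomorphism is injective. Since it kills the class of $g^{-1}$, we get $g^{-1}\in C^*\otimes B$.

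Thus each inclusion $C\to B$ has a convolution inverse. These inverses are compatible and define the antipode. $\square$

**Proposition 2.2.** *The algebra $E$ is a Hopf algebra in which the matrices $T(\pm1)$ are multiplicative and the elements $D(\pm1)$ are grouplike. Both $A$ and $H$ are Hopf subalgebras, and $S^4=\mathrm{id}$ on $H$.*

*Proof.* The maps $\pi_s\otimes\pi_{s'}$ separate the elements of $E\otimes E$. So for $h\in E$ there is at most one $\Delta(h)\in E\otimes E$ such that
$$(\pi_s\otimes\pi_{s'})\Delta(h)=\pi_{s+s'}(h)\quad\text{for all } s,s'.$$
The elements $h$ for which it exists form a subalgebra. That subalgebra contains the generators, with
$$\Delta\bigl(t_{ij}(a)\bigr)=\sum_p t_{ip}(a)\otimes t_{pj}(a),\qquad\Delta\bigl(D(a)^{-1}\bigr)=D(a)^{-1}\otimes D(a)^{-1}.$$
Hence $E$ is a bialgebra with counit $\pi_0$. The matrices $W(a)$ and $g(a)$ are multiplicative, so $H$ and $A$ are subbialgebras.

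The matrix $T(a)$ is invertible over $E$ by (2.2). The matrix $W(a)$ is invertible over $H$ by (2.3). The matrix $g(1)$ is invertible over $A$ by (1.4) and weak finiteness. So Lemma 2.1 applies to all three bialgebras.

The matrix $(T(a)^{-1})^t=M(-a)D(a)^{-1}$ is multiplicative. By (1.4) its inverse is $D(a)T(a)^tD(-a)^{-1}$. Therefore
$$S^2\bigl(t_{ij}(a)\bigr)=D(a)\,t_{ij}(a)\,D(-a)^{-1}.$$
By (2.1), $S^2$ multiplies $t_{ij}(a)t_{pq}(-a)$ by $(-1)^{i+j+p+q}$. It also fixes $D(\pm1)$. Hence $S^4=\mathrm{id}$ on $H$. $\square$

**Lemma 2.3.** *The element $D(-1)^{-1}$ does not lie in $A$.*

*Proof.* Every element of $\pi_1(A)$ has the form $b\,d(1)^{-2n}$ with $b\in P_0$. If $d(-1)^{-1}$ had this form, we would get
$$(X+Y)^{2n}=(X-Y)\,b.$$
Grade $P_0$ by the quotient of $\mathbb Z^8$ by the subgroup generated by the multidegrees of $X$ and $Y$. The component of degree 0 is the commutative polynomial algebra $k[X,Y]$. So $X-Y$ would divide $(X+Y)^{2n}$ in $k[X,Y]$, which is false as $\operatorname{char}k\ne2$. $\square$

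Call a subalgebra $A'\subset H$ *rationally closed* if each square matrix over $A'$ which is invertible over $H$ is invertible over $A'$.

**Proposition 2.4.** *The only rationally closed subalgebra of $H$ containing $A$ is $H$ itself.*

*Proof.* Let $A'$ be rationally closed and contain the entries of $g(a)$. We show that it contains the entries of $W(a)$.

For $f\in\operatorname{Mat}_4(k)$ put $N(f)=T(a)\,f\,T(-a)^t$. Let $\mathfrak f$ be the space of those $f$ for which $N(f)$ has entries in $A'$. It contains all skew-symmetric matrices. In particular, it contains $f_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, written in $2\times2$ blocks. By (2.2),
$$N(f_0)^{-1}=D(a)^{-1}M(a)\,f_0^{-1}\,M(-a)^tD(a)^{-1}.$$
This matrix has entries in $H$, and therefore in $A'$. Since
$$N(f)N(f_0)^{-1}N(f')=N(ff_0^{-1}f'),$$
the space $\mathfrak f f_0^{-1}$ is a subalgebra of $\operatorname{Mat}_4(k)$.

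This subalgebra contains all block matrices $\left(\begin{smallmatrix}c&b\\b'&c^t\end{smallmatrix}\right)$ with $c$ arbitrary and $b,b'$ skew-symmetric. The product of two nonzero skew-symmetric $2\times2$ matrices is a nonzero scalar. So the subalgebra contains $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, and then it is all of $\operatorname{Mat}_4(k)$. Thus $\mathfrak f=\operatorname{Mat}_4(k)$, which proves the claim.

By (1.3), the entries of $g(-a)$ are linear combinations of the entries of $W(a)$. Hence a rationally closed subalgebra containing $A$ contains in turn the entries of $g(1)$, $W(1)$, $g(-1)$, $W(-1)$. It then contains $D(\pm1)$ and their inverses. $\square$

## 3. Ordered monomials

By (1.2), $t_{ij}(u)$ commutes with $t_{ij}(v)$. So the elements $t_{ij}^{a,r}$ with the same $(i,j)$ commute with each other.

Fix a linear order on the 16 pairs $(i,j)$. An *ordered monomial* is a product, taken in this order, of 16 commutative monomials, one in the elements $t_{ij}^{a,r}$ for each pair $(i,j)$.

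For a finite set $Z$ of indeterminates put $t_{ij}(Z)=\prod_{z\in Z}t_{ij}(z)$. We call this product a *block*. An *ordered word* in $Z$ is a product $\prod t_{ij}(Z_{ij})$, taken in the chosen order, where $Z$ is the disjoint union of the sets $Z_{ij}$. An identity between words with coefficients in $k(Z)$ is meant to hold in $k(Z)\otimes P^{\otimes s}$ for every $s$, with coefficients independent of $s$.

**Lemma 3.1.** *For any order on the pairs, the ordered monomials are linearly independent over $k$. For large $s$, the ordered words in $Z$ are linearly independent over $k(Z)$.*

*Proof.* Read the subscripts of $x_i,y_i$ modulo 4. Multiplying out $T(z)$ at level $s$ gives
$$t_{ij}(z)=\sum_m\theta_{i,\,j-i+4m}\,z^m,$$
where $m$ runs over the integers with $0\le j-i+4m\le s$. Here $\theta_{i,n}$ is a sum of $\binom sn$ monomials. Each of them has $y_i,y_{i+1},\dots,y_{i+n-1}$, in this order, in $n$ chosen tensor factors, and one of the variables $x_l$ in every other factor.

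Order the monomials lexicographically, with earlier tensor factors first, and with the $y$'s before the $x$'s in each factor. The leading monomial of $\theta_{i,n}$ is then
$$y_i\otimes y_{i+1}\otimes\cdots\otimes y_{i+n-1}\otimes x_{i+n}\otimes\cdots\otimes x_{i+n}.$$
For $s\ge1$ the exponent vectors of these monomials are linearly independent. Indeed, take the largest $n$ occurring in a relation. If $n>0$, look at the $y$'s in the $n$th factor. If $n=0$, look at the $x$'s in the first factor.

It follows that the coefficients of $t_{ij}(z)$ freely generate a commutative polynomial algebra $P_{ij}$. It follows also that the multiplication map $\bigotimes P_{ij}\to P^{\otimes s}$ is injective, in any order of the factors.

Now $t_{ij}(z)$ is a polynomial with independent coefficients, multiplied by $z$ when $j<i$, and its degree grows with $s$. By Hermite interpolation, any finite set of the $t_{ij}^{a,r}$ gives linearly independent linear forms in these coefficients when $s$ is large. The same holds over $k(Z)$ for the values $t_{ij}(z)$, $z\in Z$. Linearly independent linear forms are algebraically independent, and both assertions follow. $\square$

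Attach a sign $a(z)=\pm1$ to each indeterminate. For a nonzero polynomial, let $\nu$ be its lowest total degree in the differences $z-a(z)$. Extend $\nu$ to a valuation on rational functions.

For distinct $u,v$ of equal signs we have $\nu(u-v)=1$ and $\nu(u+v)=0$. For opposite signs these two values are interchanged. Put $\delta(Z)=\bigl|\sum_{z\in Z}a(z)\bigr|$. For $w\notin Z$ we get
$$\nu\Bigl(\prod_{z\in Z}\frac{z+w}{z-w}\Bigr)=-a(w)\sum_{z\in Z}a(z)\ \ge\ -\delta(Z).\tag{3.1}$$
The essential point is that this bound does not depend on the size of $Z$.

Relation (1.2) gives two exchange rules, in which $\ell$ and $\ell'$ stand for elements of $\{\pm2u,\pm2v\}$. If $b,c$ are distinct entries of $T$ in the same row or in the same column, then
$$c(v)b(u)=\pm\frac{u+v}{u-v}\,b(u)c(v)+\frac{\ell}{u-v}\,b(v)c(u).\tag{3.2}$$
If $i\ne p$ and $j\ne q$, then (1.2) with $j\leftrightarrow q$ and $u\leftrightarrow v$ gives
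$$t_{pq}(v)t_{ij}(u)=\pm t_{ij}(u)t_{pq}(v)+\frac{\ell}{u-v}\,t_{iq}(u)t_{pj}(v)+\frac{\ell'}{u-v}\,t_{iq}(v)t_{pj}(u).\tag{3.3}$$
Every coefficient in these rules has $\nu\ge-1$.

**Lemma 3.2.** *Let $v\notin Z$ and $Z'=Z\cup\{v\}$. There are the following expansions, in which every coefficient has $\nu\ge-2\delta(Z)-7$.*

(i) *If $b,c$ are distinct entries in the same row or column, then*
$$c(v)b(Z)=\sum_{w\in Z'}\gamma_w\,b(Z'\setminus\{w\})\,c(w),\qquad b(Z)c(v)=\sum_{w\in Z'}\gamma'_w\,c(w)\,b(Z'\setminus\{w\}).$$

(ii) *If $i\ne p$ and $j\ne q$, then*
$$t_{pq}(v)t_{ij}(Z)=\pm t_{ij}(Z)t_{pq}(v)+\sum_{\substack{w,w'\in Z'\\ w\ne w'}}\gamma_{w,w'}\,t_{ij}(Z'\setminus\{w,w'\})\,t_{iq}(w)\,t_{pj}(w').$$

*Proof.* (i) Repeated use of (3.2) gives an expansion of the first form. By Lemma 3.1 its coefficients are unique. So each coefficient may be computed with any convenient ordering of the commuting factors of $b(Z)$.

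A variable which has been left behind in a factor $b$ never returns to $c$. To end with $c(v)$ we must therefore take the first term of (3.2) at every step. For $w\in Z$, put $b(w)$ first. To end with $c(w)$ we must take the second term at the first step and the first term afterwards. Hence
$$\gamma_v=\pm\prod_{z\in Z}\frac{z+v}{z-v},\qquad\gamma_w=\pm\frac{\ell}{w-v}\prod_{z\in Z\setminus\{w\}}\frac{z+w}{z-w}$$
with $\ell\in\{\pm2w,\pm2v\}$. By (3.1) these have $\nu\ge-\delta(Z)-2$. The second expansion is obtained in the same way, using (3.2) with the roles of $b$ and $c$ interchanged.

(ii) Put $b=t_{ij}$, $c=t_{iq}$, $c'=t_{pj}$. Rule (3.2) applies to both pairs $b,c$ and $b,c'$. Pass the factors of $b(Z)$ one at a time. At each stage, each term consists of a block of passed factors $b$, then a moving part, then the remaining factors. The moving part is either $t_{pq}(v)$ or a product $c(w)c'(w')$. This gives an expansion of the required form, and its coefficients are unique by Lemma 3.1.

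To compute $\gamma_{w,w'}$, put the one or two variables in $Z\cap\{w,w'\}$ first. Passing them takes at most three applications of (3.2) and (3.3). A term can contribute to $\gamma_{w,w'}$ only if its moving part contains both $w$ and $w'$ from then on. This forces the first term of (3.2) at each later step. Thus
$$\gamma_{w,w'}=\gamma\prod_{z\in Z\setminus\{w,w'\}}\frac{(z+w)(z+w')}{(z-w)(z-w')}\qquad\text{with }\nu(\gamma)\ge-3.$$
By (3.1), $\nu(\gamma_{w,w'})\ge-3-2(\delta(Z)+2)$. $\square$

From now on the pairs $(i,j)$ are ordered lexicographically. The *type* of an ordered word is the vector $m\in\mathbb Z_{\ge0}^{32}$ whose component $m(i,j,a)$ counts the variables of sign $a$ in $Z_{ij}$. Put
$$\delta(m)=\max_{i,j}\,|m(i,j,1)-m(i,j,-1)|,$$
and let $\|\cdot\|$ be the maximum norm.

**Lemma 3.3.** *There is an absolute constant $\kappa\in\mathbb Z_{>0}$ with the following property. Let $\Theta$ be an ordered word in $Z$ of type $m$, and let $v\notin Z$. Then $t_{pq}(v)\Theta$ is a sum of terms $\gamma\,\Theta'$, where $\Theta'$ is an ordered word in $Z\cup\{v\}$ of some type $m'$, and*
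$$\|m'-m\|\le\kappa,\qquad\nu(\gamma)\ge-\kappa\bigl(\delta(m)+1\bigr).$$

*Proof.* Use Lemma 3.2 to move the new letter to the right through the blocks of the rows $i<p$. After each crossing, every term has exactly one letter of row $p$, which continues to the right. At most one single letter of row $i$ is left immediately after the block just crossed.

After at most 12 crossings the rows are in the correct order in every term. Each row now consists of four ordered blocks and at most four single letters. By Lemma 3.2(i) we can move each single letter within its row until it joins the block with the same subscripts. Other single letters met on the way either commute with it or are crossed as blocks of size one.

The total number of crossings leading to any term is bounded by an absolute constant. Each crossing alters a block by at most three variables. Hence $\|m'-m\|$ is bounded, and the value of $\delta$ on every block that is crossed exceeds $\delta(m)$ by a bounded amount. The estimate for $\nu$ follows from Lemma 3.2. $\square$

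## 4. The algebra of Taylor coefficients

Let $\mathcal T_0\subset\mathcal P$ be the subalgebra generated by all $t_{ij}^{a,r}$. Let $\mathcal T$ be obtained from it by inverting the central element $D(1)D(-1)$. Then $H\subset\mathcal T$.

The *type* of an ordered monomial is the vector counting its factors $t_{ij}^{a,r}$ for each $(i,j,a)$. Its *weight* is the sum of the superscripts $r$. Let $F(m,K)$ be the span of the ordered monomials of type $m$ and weight at most $K$.

**Lemma 4.1.** *With $\kappa$ as in Lemma 3.3,*
$$t_{pq}^{a,r}\,F(m,K)\subset\sum_{\|m'-m\|\le\kappa}F\bigl(m',\,K+r+\kappa(\delta(m)+1)\bigr).$$

*Proof.* Denote the right hand side by $F'$. Take an ordered word $\Theta$ of type $m$ and a new variable $v$ of sign $a$. In the identity of Lemma 3.3 substitute $z=a(z)+\tau\xi_z$ for each variable $z$, where $\tau$ and the $\xi_z$ are new indeterminates. Let $k'$ be the field of rational functions in the $\xi_z$.

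Each coefficient $\gamma$ becomes a Laurent series in $\tau$ over $k'$, of order $\nu(\gamma)$. Each ordered word becomes a power series in $\tau$. Its coefficient at $\tau^n$ is a polynomial in the $\xi_z$, whose coefficients are exactly the ordered monomials of the same type and of weight $n$.

Let $n\le K$. On the right side of the identity, the coefficient at $\tau^{n+r}$ lies in $k'\otimes F'$. The two sides agree at every level $s$, so their coefficients agree in $k'\otimes\mathcal P$. On the left side, the coefficient at $\tau^{n+r}$ is a polynomial in the $\xi_z$. All coefficients of this polynomial must therefore lie in $F'$. They include the products of $t_{pq}^{a,r}$ with all ordered monomials of type $m$ and weight $n$. $\square$

**Proposition 4.2.** *The algebra $\mathcal T$ is amenable.*

*Proof.* Let $C\subset\mathcal T$ be finite dimensional. Multiplying $C$ by a power of the central unit $D(1)D(-1)$ does not change $\dim C\Phi$ for any $\Phi$. So we may assume $C\subset\mathcal T_0$. Applying Lemma 4.1 finitely many times, we find an integer $c$, depending only on $C$, such that
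$$C\,F(m,K)\subset\sum_{\|m'-m\|\le c}F\bigl(m',\,K+c(\delta(m)+1)\bigr)\qquad\text{for all } m,K.$$

Let $p(K)$ be the number of 32-tuples of partitions of total size at most $K$. An ordered monomial of type $m$ is determined by its nonzero superscripts $r$. For each $(i,j,a)$ these form a partition with at most $m(i,j,a)$ parts. By Lemma 3.1, $\dim F(m,K)\le p(K)$, with equality when all components of $m$ are at least $K$.

Let $\Phi$ be the sum of the spaces $F(m,K)$ over all $m$ with components in $[K,K+N]$. The sum is direct by Lemma 3.1, and $\delta(m)\le N$ for these $m$. Hence
$$\frac{\dim C\Phi}{\dim\Phi}\le\Bigl(\frac{N+1+2c}{N+1}\Bigr)^{32}\cdot\frac{p\bigl(K+c(N+1)\bigr)}{p(K)}.$$
First choose $N$ so that the first factor is close to 1. The function $p$ has subexponential growth, as does the ordinary partition function. So for this $N$ the second factor has lower limit 1 as $K\to\infty$. $\square$

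## 5. Descent of amenability

We will show that the matrices $T(a+\xi)$ normalize $\operatorname{Mat}_4(H)[[\xi]]$. This gives enough control over the extension $H\subset\mathcal T$ to pass amenability down to $H$.

Fix $a$ and put $u=a+\xi$. For $f\in\operatorname{Mat}_4(k)$ write
$$\alpha(f)=T(u)\,f\,T(u)^{-1}=\sum_{r\ge0}\alpha_r(f)\,\xi^r.$$
The series $\rho=D(-u)D(u)^{-1}$ is central in $\mathcal P[[\xi]]$. By (2.2), the $(l,n)$ entry of $M(-u)$ is $\bar t_{nl}(u)D(u)$. So the identity $M(-u)T(u)^t=D(-u)1$ and (2.1) give
$$\sum_n(-1)^{l+n}\,\bar t_{nl}(u)\,t_{ln}(u)=\rho\qquad\text{for each } l.\tag{5.1}$$

For $b=\pm1$ put $Q_b=R_{23}(u,-b)R_{12}(u,b)$. This matrix is invertible over $k((\xi))$. Two applications of (1.1) yield
$$Q_b\,T_1(u)\,W_{23}(b)=W_{12}(b)\,T_3(u)\,Q_b.\tag{5.2}$$

**Lemma 5.1.** *The series $\rho$ and all entries of all matrices $\alpha(f)$ lie in $H[[\xi]]$.*

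*Proof.* Take $b=-a$, and write $Q=Q_b$ and $W=W_{12}(b)$. Conjugate $f_1$ by both sides of (5.2). Since $f_1$ commutes with $W_{23}(b)$, we obtain
$$Q\,\alpha(f)_1\,Q^{-1}=W\cdot(\mathrm{id}\otimes\mathrm{id}\otimes\alpha)(Qf_1Q^{-1})\cdot W^{-1}.$$
Here $R(u,-a)=\xi+(2a+\xi)U$ and $R(u,a)=(2a+\xi)+\xi U$. Therefore
$$\xi^2\,Qf_1Q^{-1}=\sum_{n\ge0}\Gamma_n(f)\,\xi^n,\qquad\Gamma_0(f)=-4\,U_{12}f_1U_{12},$$
for certain linear maps $\Gamma_n:\operatorname{End}V\to\operatorname{End}V^{\otimes3}$. Extend them to matrices over $\mathcal P$ by tensoring with the identity of $\mathcal P$. Comparing coefficients gives
$$\sum_{n=0}^r\Gamma_n\bigl(\alpha_{r-n}(f)\bigr)=W\cdot\sum_{n=0}^r(\mathrm{id}\otimes\mathrm{id}\otimes\alpha_{r-n})\bigl(\Gamma_n(f)\bigr)\cdot W^{-1}.\tag{5.3}$$

We argue by induction on $r\ge0$. Suppose that $\alpha_0,\dots,\alpha_{r-1}$ take values in $\operatorname{Mat}_4(H)$. The matrices $W^{\pm1}$ have entries in $H$, so all terms of (5.3) with $n>0$ have entries in $H$. The same is true of the term with $n=0$ on the right. Indeed, $\Gamma_0(f)$ acts as the identity in the third factor, and $\alpha_r(1)$ is $0$ or $1$. Hence $\Gamma_0(\alpha_r(f))$ has entries in $H$.

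For any $4\times4$ matrix $x$ and distinct $i,j,l$, the entry of $Ux_1U$ in row $(i,l)$ and column $(j,l)$ is $s_{il}s_{jl}x_{ij}$. So the off-diagonal entries of $\alpha_r(f)$ lie in $H$. In terms of the ring $H_r=H[[\xi]]+\xi^{r+1}\mathcal P[[\xi]]$, this means that
$$t_{ij}(u)\,\bar t_{qp}(u)\in H_r\qquad\text{whenever } i\ne p.$$

Now let $i,p$ be arbitrary, and choose $l\notin\{i,p\}$. By (5.1),
$$\rho\,t_{ij}(u)\bar t_{qp}(u)=\sum_n(-1)^{l+n}\bigl(t_{ij}(u)\bar t_{nl}(u)\bigr)\bigl(t_{ln}(u)\bar t_{qp}(u)\bigr)\in H_r.$$
Taking $i=p$ and summing over $j=q$ gives $\rho\in H_r$. The constant term of $\rho$ is a unit of $H$, so $\rho^{-1}\in H_r$. Thus all products $t_{ij}(u)\bar t_{qp}(u)$ lie in $H_r$, which completes the induction. $\square$

Put $B=\operatorname{Mat}_4(H)$, and identify elements of $\mathcal P$ with scalar matrices.

**Lemma 5.2.** *We have $T(u)\,B\,T(u)^{-1}\subset B[[\xi]]$. Conjugation by $T(a)$ is an automorphism $\sigma_a$ of $B$.*

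*Proof.* It suffices to check the inclusion on generators of $B$. Lemma 5.1 does this for $\operatorname{Mat}_4(k)$. With $J=\operatorname{diag}(1,-1,1,-1)$, relation (2.1) gives
$$T(u)\,D(b)^{-1}\,T(u)^{-1}=\alpha(J)\,J\,D(b)^{-1}.$$

It remains to treat the entries of $W(b)$. Multiply (5.2) on the left by the cyclic permutation of the tensor factors which carries positions $1,2,3$ to $2,3,1$. We get
$$Q'\,T_1(u)W_{23}(b)=W_{23}(b)T_1(u)\,Q'$$
for a matrix $Q'$ invertible over $k((\xi))$. Hence
$$T_1(u)\,W_{23}(b)\,T_1(u)^{-1}=Q'^{-1}\,W_{23}(b)\cdot(\alpha\otimes\mathrm{id}\otimes\mathrm{id})(Q').$$
The right side has entries in $H((\xi))$ by Lemma 5.1, and the left side has no negative powers of $\xi$. This proves the inclusion.

In particular, $\sigma_1$ and $\sigma_{-1}$ are endomorphisms of $B$. The composite $\sigma_a\sigma_{-a}$ is conjugation by $T(a)T(-a)$, which is a unit of $B$ by (2.3). So both endomorphisms are bijective. $\square$

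**Theorem 5.3.** *The algebra $H$ is amenable.*

*Proof.* Consider the matrix products $w=T^{a_1,r_1}\cdots T^{a_n,r_n}$, of length $n\ge0$ and weight $\sum r_i$. By Lemma 5.2, for $x\in B$ we have
$$T^{a,r}x\in\sigma_a(x)T^{a,r}+\sum_{r'<r}B\,T^{a,r'}.$$
Hence each $w$ determines an automorphism $\sigma_w$ of $B$ such that
$$wx\in\sigma_w(x)\,w+\sum Bw',\tag{5.4}$$
where $w'$ runs over the products of the same length and smaller weight. It follows that $\sum_wBw$ is a subring of $\operatorname{Mat}_4(\mathcal P)$. It contains $B$ and all $T^{a,r}$, and therefore contains $\mathcal T$.

Let $C\subset H$ be finite dimensional with $1\in C$, and let $\eta>0$. By Proposition 4.2 there is a nonzero finite dimensional $\Phi\subset\mathcal T$ such that
$$\dim C\Phi\le(1+\eta)\dim\Phi.\tag{5.5}$$
List the products $w_1,\dots,w_n$ of length and weight at most $N$ in order of nondecreasing weight. Put $G_j=Bw_1+\cdots+Bw_j$ and $G_0=0$. By (5.4) each $G_j$ is a $B$-subbimodule. Choose $N$ so that $C\Phi\subset G_n$.

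The set $I_j=\{x\in B\mid xw_j\in G_{j-1}\}$ is a left ideal, and $G_j/G_{j-1}\cong B/I_j$ as left modules. By (5.4) and the surjectivity of $\sigma_{w_j}$, the ideal $I_j$ is two-sided. There are two cases.

- If $I_j=0$, then $G_j/G_{j-1}$ is a free left $H$-module of rank 16.
- If $I_j\ne0$, then the ideal $\sigma_{w_j}^{-1}(I_j)$ of $\operatorname{Mat}_4(H)$ contains a nonzero scalar matrix $h_j$. By (5.4), $G_jh_j\subset G_{j-1}$.

Since $\mathcal P$ is a domain, right multiplication by a nonzero $h\in H$ is injective. It also preserves all $G_j$. So replacing $\Phi$ by $\Phi h$ preserves (5.5), and we may assume that $\sum_j\dim(C\Phi\cap G_j)$ cannot be increased by such a replacement.

Then $C\Phi\cap G_j=C\Phi\cap G_{j-1}$ whenever $I_j\ne0$. Otherwise multiplication by $h_j$ would increase the dimension of the intersection with $G_{j-1}$, and would decrease none of the others.

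Refine the chain $(G_j)$ to a chain of left $H$-modules by splitting each free factor into 16 factors isomorphic to $H$. For a subspace $\Psi\subset G_n$, let $\operatorname{gr}_i\Psi$ be the subspace it induces in the $i$th factor of the refined chain. Then
$$\dim\Psi=\sum_i\dim\operatorname{gr}_i\Psi,\qquad C\cdot\operatorname{gr}_i\Phi\subset\operatorname{gr}_i(C\Phi).$$
By (5.5) there is an $i$ such that $\operatorname{gr}_i\Phi\ne0$ and
$$\dim\operatorname{gr}_i(C\Phi)\le(1+\eta)\dim\operatorname{gr}_i\Phi.$$
Since $1\in C$, we have $\operatorname{gr}_i(C\Phi)\ne0$, so the $i$th factor is isomorphic to $H$. The image of $\operatorname{gr}_i\Phi$ in $H$ is the required subspace. $\square$

## 6. Failure of flatness

An amenable domain is right Ore. Indeed, given nonzero elements $b,c$, choose $\Phi$ with $\dim(b\Phi+c\Phi)<2\dim\Phi$. Then $b\Phi\cap c\Phi\ne0$.

So $H$ is right Ore by Theorem 5.3. It is also left Ore, because $S$ is an antiautomorphism. Let $Q(H)$ be its division ring of fractions.

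The next proof follows the pattern of the arguments in [17] and [6, Lemmas 2.1, 3.1].

**Proposition 6.1.** *The domain $A$ is neither right nor left Ore.*

*Proof.* Suppose that $A$ is right Ore. Its ring of fractions $Q(A)$ is then a division subring of $Q(H)$. A square matrix over $Q(A)$ which is invertible over $Q(H)$ is invertible over $Q(A)$. So $H\cap Q(A)$ is rationally closed in $H$, and Proposition 2.4 gives $H\subset Q(A)$.

In particular, $D(-1)$ is a right fraction over $A$. Hence
$$I=A\cap D(-1)A$$
is a nonzero right ideal of $A$. Since $D(-1)$ is grouplike, $I$ is an intersection of two subcoalgebras of $H$, and so is a subcoalgebra. It therefore contains an element $x$ with $\varepsilon(x)=1$. We get
$$1=\sum x_{(1)}S(x_{(2)})\in IA=I.$$
Thus $D(-1)^{-1}\in A$, contrary to Lemma 2.3. The left Ore condition is equivalent to the right one by means of $S$. $\square$

*Proof of Theorems 0.1 and 0.2.* The algebras $A$ and $H$ are finitely generated by definition. By Proposition 2.2 they are Hopf algebras with $S^4=\mathrm{id}$, and $A\ne H$ by Lemma 2.3. As a subalgebra of $\mathcal P$, the algebra $H$ is a residually finite dimensional domain, and we have just seen that it is Ore. This gives (i) and (ii). Theorem 5.3 and Proposition 6.1 give Theorem 0.2.

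By Proposition 6.1 there are nonzero $b,c\in A$ with $bA\cap cA=0$. The map of right $A$-modules
$$A^2\to A,\qquad(x,y)\mapsto bx-cy,$$
is then injective. After applying $-\otimes_AH$ it is not injective, since $bH\cap cH\ne0$. So $H$ is not flat as a left $A$-module. The antiautomorphism $S$ preserves $A$, so $H$ is not flat as a right $A$-module either. This proves (iii).

If two ring homomorphisms defined on $H$ agree on $A$, then their equalizer is a rationally closed subalgebra containing $A$. By Proposition 2.4 they are equal. Thus $A\to H$ is a ring epimorphism, which means that the multiplication $H\otimes_AH\to H$ is bijective. Tensoring over $H$ with the trivial module $k$ on either side shows that $H/A^+H$ and $H/HA^+$ have dimension 1. This proves (iv). $\square$

**Remark.** The algebra $H$ is not noetherian. Take $a=1$ in section 5 and write $\rho=\sum\rho_r\xi^r$. By Lemma 5.1 the $\rho_r$ are central elements of $H$. Given $r$, factor
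$$\varphi(z)=1+z(z^2-1)^{r+1}=\prod_{n=1}^s(1-\lambda_nz)$$
over the algebraic closure $\bar k$. Here $\lambda_n\ne0,\pm1$.

Invert all generators of $\bar k\otimes P_0$ and factor out the central nonunit $YX^{-1}-\lambda_n$. The result is a nonzero algebra which receives a homomorphism from $P$. In the tensor product of these $s$ algebras, $\rho$ becomes
$$\frac{\varphi(u)}{\varphi(-u)}=1+2^{r+2}\xi^{r+1}+\cdots.$$
So $\rho_{r+1}$ does not lie in the ideal of $H$ generated by $\rho_1,\dots,\rho_r$.
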